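\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newcommand{\oN}{\overline{N}}

\begin{document}

\title{A Structure Theorem for AT-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is AT-free if, among any three pairwise non-adjacent vertices, the neighbourhood of one separates the other two. The best known subclasses of AT-free graphs are described by geometric models. Corneil, Olariu and Stewart asked in 1997 for a geometric description of the whole class.

\medskip
\noindent
We give such a description in the form of an exact structure theorem. Cut a convex body by hyperplanes in such a way that no three of the resulting halves are pairwise disjoint, and call the intersection graph of the cuts a slice graph. We prove that a graph is AT-free if and only if it can be built from slice graphs by a single operation, the tail join, which is a substitution in which the two graphs may share a cocomparability graph. The construction has polynomial size and can be found in polynomial time. Slice graphs are precisely the crossing graphs of families of bicliques in triangle-free graphs. If ``triangle-free'' is replaced by ``bipartite'', one obtains the cocomparability graphs.

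\medskip
\noindent
We also show that ordinary substitution cannot replace the tail join, and that {\sc Colouring} is polynomial-time solvable on all AT-free graphs for which ordinary substitution suffices.
\end{abstract}

\section{Introduction}\label{s-intro}

An {\it asteroidal triple} of a graph is a set of three pairwise non-adjacent vertices, any two of which are linked by a path that misses the closed neighbourhood of the third~\cite{LB62}. Graphs without asteroidal triples are {\it AT-free}. This definition says what an AT-free graph does not contain. We show how all AT-free graphs are built, using one basic class and one operation.

The basic class is geometric. Let $K\subseteq\mathbb{R}^d$ be a {\it convex body}, that is, a compact convex set with non-empty interior. A hyperplane $H$ that meets the interior of $K$ determines a {\it slice} $K\cap H$ and two closed {\it halves} of $K$. A graph $G$ is a {\it slice graph} if there is a convex body $K$, in some dimension, and such a hyperplane $H_v$ for every vertex $v$, with the following properties:
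\begin{itemize}
\item[(S1)] distinct vertices are adjacent if and only if their slices intersect;
\item[(S2)] no three of the $2|V_G|$ halves are pairwise disjoint.
\end{itemize}
For example, if $K$ is a rectangle and every slice runs from its bottom side to its top side, then (S2) holds automatically and we get the permutation graphs.

The operation glues two graphs along an ordered set. A {\it tail} of a graph is a possibly empty set $L$ of vertices with a strict partial order $<$ such that
\begin{itemize}
\item[(T1)] distinct vertices of $L$ are non-adjacent if and only if they are comparable;
\item[(T2)] if $x<y$, then every neighbour of $x$ outside $L$ is a neighbour of $y$.
\end{itemize}
Let $G_1$ and $G_2$ be graphs, let $L=V_{G_1}\cap V_{G_2}$, and let $m\in V_{G_1}\setminus L$ and $s\in V_{G_2}\setminus L$. Put $S=N_{G_1}(m)\setminus L$ and $M=N_{G_2}(s)$. Suppose that
\begin{itemize}
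\item[(J1)] $L$ is a tail of both $G_1$ and $G_2$, with the same order;
\item[(J2)] $N_{G_1}[L]\subseteq N_{G_1}[m]$, and if $L\neq\emptyset$, then $S=N_{G_1}(R_0)$ for some component $R_0$ of $G_1-N_{G_1}[m]$;
\item[(J3)] $M\neq\emptyset$ and $L=V_{G_2}\setminus N_{G_2}[s]$.
\end{itemize}
The {\it tail join} of $G_1$ and $G_2$ is obtained from the union of $G_1-m$ and $G_2-s$ by adding all edges between $S$ and $M$.

\medskip
\noindent
{\bf Remark 1.}
If $L=\emptyset$, then the tail join is the ordinary {\it substitution} of $G_2-s$ for the vertex $m$. In general it has the form of Cunningham's split composition~\cite{Cu82}, except that the two graphs share $L$. By (T1), the shared part is a {\it cocomparability graph}, that is, the incomparability graph of a partial order.

\medskip
\noindent
{\bf Remark 2.}
The complement of a triangle-free graph has no three pairwise non-adjacent vertices, so it is AT-free. Any description of the AT-free graphs must therefore accommodate arbitrary triangle-free graphs.

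\medskip
\noindent
{\bf Research Question.}
Golovach, Paulusma and van Leeuwen~\cite{GPV} proved that {\sc Induced Disjoint Paths} is polynomial-time solvable on AT-free graphs. They point out that AT-free graphs, unlike permutation graphs and cocomparability graphs, offer the algorithm designer no known geometric model. The problem of finding one goes back to Corneil, Olariu and Stewart~\cite{COS97}. We consider it in the following form.

\medskip
\noindent
{\it Can all AT-free graphs, and no other graphs, be generated from a geometrically defined class by explicit operations?}

\subsection{Known Results}

Lekkerkerker and Boland~\cite{LB62} showed that the chordal AT-free graphs are the interval graphs. Cocomparability graphs are AT-free as well, and Golumbic, Rotem and Urrutia~\cite{GRU83} showed that they are the intersection graphs of curves that are graphs of continuous functions on an interval.

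Several characterisations of the whole class are known. They use dominating pairs and the spine property~\cite{COS97}, minimal triangulations~\cite{Mo96,PS97}, vertex orderings~\cite{Be18,CS15}, or abstract convex geometries~\cite{CKW}. The one closest to our work is due to K\"ohler~\cite{Ko99}: a graph is AT-free if and only if Gallai's knotting graph~\cite{Ga67} of its complement is triangle-free, whereas it is a cocomparability graph if and only if this knotting graph is bipartite. All of these are tests applied to a given graph. A scheme for composing AT-free graphs at cut vertices appears in~\cite{COS97}. We are not aware of an earlier theorem that generates the class from explicitly described basic graphs.

Algorithms on AT-free graphs commonly use dominating pairs, as in~\cite{GPV}, or the components left after deleting a closed neighbourhood, as in the work of Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM99}. These components are our starting point too.

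\subsection{Our Main Result}

We answer the research question affirmatively (Theorem~\ref{t-main}).

\medskip
\noindent
{\it A graph is AT-free if and only if it can be obtained from slice graphs by tail joins. Such a construction, including the geometric models, can be computed in polynomial time.}

\medskip
\noindent
Slice graphs also have a description in which nothing like (S2) has to be checked. Take any triangle-free graph and any set of its complete bipartite subgraphs, and make two of these adjacent unless they are nested. The graphs that arise are exactly the slice graphs (Lemma~\ref{l-biclique}). So triangle-free graphs, which are unavoidable by Remark~2, together with the tail join account for the whole class.

The idea of the proof is as follows. In an AT-free graph, at least one vertex of each independent triple separates the other two. If there is always exactly one, then every vertex has at most two sides, and these sides are nested like half-spaces. If some triple has two such vertices, then we find a separator behind which the graph splits into a tail and a set that is complete to the separator. This gives a tail join. By carrying the sides along, instead of recomputing them in the two pieces, we bound the number of joins by the number of triples.

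To describe nested half-spaces we use the pocsets of Sageev~\cite{Sa95} and Roller~\cite{Ro98}. Facing triples, defined below, are a standard notion in that theory; see, for example, Hagen~\cite{Ha20}.

\subsection{An Application to Colouring}

The {\sc Colouring} problem asks for the chromatic number $\chi(G)$ of a graph $G$. The question of its complexity on AT-free graphs was raised in~\cite{BKKM99}. Polynomial-time algorithms for a fixed number of colours were given by Stacho~\cite{St12} and by Kratsch and M\"uller~\cite{KM12}. Without a bound on the number of colours, cocomparability graphs can be coloured by bipartite matching~\cite{Fu56}, and complements of triangle-free graphs by general matching.

Our model shows that these two algorithms are instances of one. In Section~\ref{s-col} we prove that {\sc Colouring} is polynomial-time solvable on all graphs built from slice graphs by joins with empty tails, even when no model is given. Section~\ref{s-limits} shows that this class does not contain every AT-free graph. In particular, the slice model describes the pieces in Theorem~\ref{t-main}, and is not by itself an intersection model for the whole class.

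\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhood of a vertex $v$ of a graph $G$, and $\oN(v)=V_G\setminus N[v]$. For $X\subseteq V_G$ we put $N[X]=\bigcup_{x\in X}N[x]$ and $N(X)=N[X]\setminus X$. Components are identified with their vertex sets. Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is. An {\it independent triple} consists of three pairwise non-adjacent vertices.

A {\it module} is a set $X$ that is complete to $N(X)$. A graph is {\it prime} if it has no module $X$ with $1<|X|<|V_G|$. A prime induced subgraph of a graph obtained by substitution is isomorphic to an induced subgraph of one of the two graphs involved. As induced subgraphs of slice graphs are slice graphs, we have the following fact.

\medskip
\noindent
$(\ast)$ If $G$ is obtained from slice graphs by substitutions, then every prime induced subgraph of $G$ is a slice graph.

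\medskip
A {\it side system} of $G$ specifies, for every vertex $v$, a partition of $\oN(v)$ into pairwise anticomplete sets, the {\it sides} of $v$. Empty sides are ignored. Note that every connected subset of $\oN(v)$ lies in one side. We say that $v$ {\it separates} $x$ from $y$ if $x$ and $y$ lie in different sides of $v$. In that case $\{v,x,y\}$ is an independent triple, and we call $v$ a {\it middle} of this triple. A triple with at least two middles is {\it tied}. A side system is {\it linear} if every independent triple has a middle, and it is {\it exact} if every independent triple has exactly one middle.

\begin{lemma}\label{l-linear}
A graph is AT-free if and only if it has a linear side system.
\end{lemma}

\begin{proof}
If $v$ separates $x$ from $y$, then every $(x,y)$-path meets $N[v]$. Hence a triple with a middle is not asteroidal. Conversely, if $G$ is AT-free, take the components of $G-N[v]$ as the sides of $v$.\qed
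\end{proof}

A {\it tie} is an ordered triple $(u,v,r)$ such that $u$ separates $v$ from $r$, and $v$ separates $u$ from $r$. Every tied triple can be ordered to form a tie.

\begin{lemma}\label{l-tie}
Let $(u,v,r)$ be a tie. Then the components of $G-N[u]$ and of $G-N[v]$ that contain $r$ are the same set $R$, and $N(R)\subseteq N(u)\cap N(v)$.
\end{lemma}

\begin{proof}
The first component lies in a side of $u$ that does not contain $v$. Hence it is disjoint from $N[v]$, and so it is contained in the second component. By symmetry the two are equal. The last claim follows, as all neighbours of a component of $G-N[w]$ belong to $N(w)$.\qed
\end{proof}

For a vertex $y$ of a tail $L$ we write $D(y)=\{x\in L\mid x<y\}$.

\begin{lemma}\label{l-tail}
Let $L$ be a tail of $G$. Then $D(y)$ is anticomplete to $\oN(y)\setminus D(y)$ for every $y\in L$. If these two sets are taken as the sides of each $y\in L$, then every independent triple with at least two vertices in $L$ has exactly one middle in $L$. In particular, such a triple is not asteroidal.
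\end{lemma}

\begin{proof}
Let $x<y$ and $z\in\oN(y)\setminus D(y)$. If $z\notin L$, then $x$ and $z$ are non-adjacent by (T2). If $z\in L$, then $y<z$, so $x<z$, and they are non-adjacent by (T1).

An independent triple with at least two vertices in $L$ can be written as $\{x,y,z\}$ with $x<y$ and either $z\notin L$ or $y<z$. In both cases $y$ is its only middle in $L$.\qed
\end{proof}

A {\it pocset} is a finite partially ordered set $P$ with an order-reversing involution $h\mapsto h^*$ such that $h$ and $h^*$ are always distinct and incomparable. The vertices of its {\it crossing graph} are the pairs $\{h,h^*\}$. Distinct pairs $\{h,h^*\}$ and $\{k,k^*\}$ are non-adjacent if an element of one is comparable with an element of the other, that is, if
\begin{equation}\label{e-four}
h<k,\qquad h^*<k,\qquad k<h\qquad\mbox{or}\qquad h<k^*,
\end{equation}
and they are adjacent otherwise. Elements $h_1,h_2,h_3$ form a {\it facing triple} if $h_i<h_j^*$ for all $i\neq j$. They then belong to three distinct pairs. A {\it pocset model} of $G$ is a pocset that has no facing triple and whose crossing graph is $G$.

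\section{The Structure Theorem}\label{s-main}

The proof has three phases.

\medskip
\noindent
{\bf Phase 1.} Show that the slice graphs are the graphs with an exact side system.

\medskip
\noindent
{\bf Phase 2.} Show that the tail join of two AT-free graphs is AT-free.

\medskip
\noindent
{\bf Phase 3.} Show that a linear side system with a tied triple yields a tail join whose two pieces together have fewer tied triples.

\subsection{Phase 1: The Basic Graphs}

\begin{lemma}\label{l-exact}
A graph has an exact side system if and only if it has a pocset model. In an exact side system every vertex has at most two sides.
\end{lemma}

\begin{proof}
Suppose that $G$ has an exact side system, and that $x,y,z$ lie in three different sides of $v$. They form an independent triple, so we may assume that $y$ separates $x$ from $z$. Then $y$ separates $v$ from one of them, say from $x$. Now $\{v,x,y\}$ has the two middles $v$ and $y$, a contradiction.

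We can therefore introduce two symbols $h,h^*$ for every vertex $v$ and denote the sides of $v$ by $\sigma(h)$ and $\sigma(h^*)$, where either set may be empty. For a symbol $h$ of $u$ and a symbol $k$ of $v$ we define
\[
h<k\quad\mbox{if and only if}\quad u\in\sigma(k)\ \mbox{ and }\ v\in\sigma(h^*).
\]
Then $h<k$ is equivalent to $k^*<h^*$, and two vertices have related symbols precisely when they are distinct and non-adjacent.

For transitivity, let $g<h<k$ be symbols of $u,v,w$, respectively. Then $u\in\sigma(h)$ and $w\in\sigma(h^*)$, so $v$ is the unique middle of $\{u,v,w\}$. As $u$ is not a middle and $v\in\sigma(g^*)$, we have $w\in\sigma(g^*)$. As $w$ is not a middle and $v\in\sigma(k)$, we have $u\in\sigma(k)$. Thus $g<k$. Finally, if $h_1,h_2,h_3$ were a facing triple, then each $\sigma(h_i^*)$ would contain the other two vertices, and these three vertices would have no middle.

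Conversely, let $P$ be a pocset model of $G$. Let $\sigma(h)$ be the set of vertices that have an element smaller than $h$. For $v=\{h,h^*\}$ we have $\oN(v)=\sigma(h)\cup\sigma(h^*)$. If $g<h$ and $k<h^*$, then $g<h<k^*$, so $g$ and $k$ belong to distinct non-adjacent vertices. Hence $\sigma(h)$ and $\sigma(h^*)$ are disjoint and anticomplete, and we have a side system.

If $v$ separates $u$ from $w$, then $u,v,w$ have elements $g<h<k$. Then $v,w\in\sigma(g^*)$ and $u,v\in\sigma(k)$, so $v$ is the only middle. Now suppose that an independent triple $\{v_1,v_2,v_3\}$ has no middle. Choose $h_i\in v_i$ such that $\sigma(h_i^*)$ contains the other two vertices. For $i\neq j$, some $g\in v_i$ satisfies $g<h_j^*$. Then $h_j<g^*$, so $v_j\in\sigma(g^*)$, which forces $g=h_i$. Thus $h_1,h_2,h_3$ is a facing triple, a contradiction.\qed
\end{proof}

We keep the notation $\sigma(h)$ for the sides given by a pocset model. The convex body in the next proof is a symmetric variant of Stanley's order polytope~\cite{St86}.

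\begin{lemma}\label{l-slice}
A graph is a slice graph if and only if it has a pocset model.
\end{lemma}

\begin{proof}
Let $G$ be a slice graph with convex body $K$. Let $P$ be the set of halves, each labelled by its vertex, and let $h^*$ be the half opposite to $h$. Put $h<k$ if $h\cap k^*=\emptyset$. This relation is reversed by $*$. It is transitive because $h<k$ implies $h\subseteq k$. As slices are non-empty, neither $h<h$ nor $h<h^*$ holds. So $P$ is a pocset, and by (S2) it has no facing triple.

It remains to show that two slices are disjoint if and only if a half of one is disjoint from a half of the other. The ``if'' part is clear. Suppose that the slices given by affine equations $f=0$ and $g=0$ are disjoint. Since slices are convex, we can choose the signs so that $g>0$ on the first slice and $f>0$ on the second. Assume that $x\in K$ satisfies $f(x)\leq 0$ and $g(x)\leq 0$. The segment from $x$ to a point of the second slice then contains a point $z$ with $f(z)=0$ and $g(z)\leq 0$, which is impossible. Hence the halves $f\leq 0$ and $g\leq 0$ are disjoint.

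Now let $P$ be a pocset model of an $n$-vertex graph $G$. We work in the $n$-dimensional space of all $x\in\mathbb{R}^P$ with $x_{h^*}=-x_h$ for every $h$. Define
\[
K=\{x \mid\ |x_h|\leq 7n \mbox{ for all } h,\mbox{ and } x_k-x_h\geq 1 \mbox{ whenever } h<k\},
\]
and give the vertex $\{h,h^*\}$ the hyperplane $x_h=0$. Non-adjacent vertices clearly have disjoint slices.

Let $y_h$ be the number of elements below $h$ minus the number of elements above $h$. Then $y_{h^*}=-y_h$ and $|y_h|<2n$, and $h<k$ implies $y_k-y_h\geq 2$. Let $Q\subseteq P$ be one vertex or the union of two adjacent vertices, so $Q$ is an antichain that is closed under $*$. Let $Q^+$ be the set of elements above some element of $Q$, and let $Q^-$ be the set of elements below some element of $Q$. The sets $Q,Q^+,Q^-$ are disjoint, and $*$ exchanges $Q^+$ and $Q^-$. Put
\[
x_h=\begin{cases}0&\mbox{if } h\in Q,\\ y_h+4n&\mbox{if } h\in Q^+,\\ y_h-4n&\mbox{if } h\in Q^-,\\ y_h&\mbox{otherwise.}\end{cases}
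\]
Let $h<k$. If $h\in Q$ then $k\in Q^+$, and if $k\in Q$ then $h\in Q^-$. In both cases $x_k-x_h>2n$. Otherwise $x_k-x_h\geq y_k-y_h\geq 2$, because $Q^+$ is closed upwards and $Q^-$ is closed downwards. So $x$ is an interior point of $K$. This shows that every hyperplane meets the interior of $K$ and that (S1) holds.

Finally, suppose that the halves $x_h\geq 0$ and $x_k\geq 0$ are disjoint. Then so are their slices, and one of the relations in (\ref{e-four}) holds. Under each of the first three, the slice of one half is contained in the other half. Hence $h<k^*$. Three pairwise disjoint halves would therefore give a facing triple, and (S2) follows.\qed
\end{proof}

A {\it biclique} of a graph $T$ is an unordered pair $\{A,B\}$ of non-empty vertex sets that are complete to each other. Two bicliques are {\it nested} if they can be written as $\{A,B\}$ and $\{A',B'\}$ with $A\subseteq A'$ and $B\supseteq B'$. In the {\it crossing graph} of a set of bicliques, two distinct members are adjacent if they are not nested.

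\begin{lemma}\label{l-biclique}
The crossing graphs of sets of bicliques of triangle-free graphs are exactly the slice graphs. Those of bipartite graphs are exactly the cocomparability graphs.
\end{lemma}

\begin{proof}
Given a set of bicliques of $T$, let $P$ consist of the ordered pairs $(A,B)$ for which $\{A,B\}$ is in the set. Put $(A,B)^*=(B,A)$, and put $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. This is a pocset with the same crossing graph. In a facing triple $(A_i,B_i)$, $i=1,2,3$, we have $A_i\subseteq B_j$ for $i\neq j$. The sets $A_1,A_2,A_3$ are then pairwise complete, and $T$ has a triangle. If $T$ is bipartite, write every biclique with $A$ in the first colour class. Nested bicliques are then comparable as written, so the crossing graph is a cocomparability graph.

Conversely, let $P$ be a pocset model of $G$. Let $T_P$ be the graph on $P$ in which $g$ and $h$ are adjacent if $g\leq h^*$. A triangle on elements of three distinct pairs would be a facing triple. A triangle $g,h,h^*$ would give $g\leq h\leq g^*$. Hence $T_P$ is triangle-free. Put $A_h=\{g\mid g\leq h\}$. If $g\in A_h$ and $k\in A_{h^*}$, then $g\leq h\leq k^*$, so $\{A_h,A_{h^*}\}$ is a biclique. Moreover, $A_h\subseteq A_k$ holds if and only if $h\leq k$, and in that case $A_{h^*}\supseteq A_{k^*}$. These bicliques are therefore distinct and have crossing graph $G$.

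If $G$ is the incomparability graph of a partial order, we take for $P$ the disjoint union of this order and its dual. Every edge of $T_P$ then joins the two copies, so $T_P$ is bipartite.\qed
\end{proof}

\subsection{Phase 2: Composition}

\begin{lemma}\label{l-compose}
A tail join of two AT-free graphs is AT-free.
\end{lemma}

\begin{proof}
Let $G$ be the tail join of AT-free graphs $G_1$ and $G_2$, with the notation of Section~\ref{s-intro}, and put $R=V_{G_1}\setminus N_{G_1}[m]$. The sets $R,S,M,L$ partition $V_G$. The set $S$ is complete to $M$, and by (J2) the set $R$ is anticomplete to $L\cup M$. By (J1), $L$ is a tail of $G$.

Assume that $G$ has an asteroidal triple $A$. By Lemma~\ref{l-tail}, $|A\cap L|\leq 1$. For each $z\in A$, let $Q_z$ be a path in $G-N_G[z]$ between the other two vertices of $A$.

\medskip
\noindent
{\bf Case 1.} $A\subseteq L\cup M$.\\
If $z\in M$, then $Q_z$ misses $S$, so it stays in $L\cup M$ and is a path of $G_2-N_{G_2}[z]$. If $z\in L$, then the other two vertices of $A$ lie in $M$. In $G_2$ they have the common neighbour $s$, which is not adjacent to $z$. Thus $A$ is an asteroidal triple of $G_2$, a contradiction.

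\medskip
\noindent
{\bf Case 2.} $A$ has a vertex in $R\cup S$.\\
If $A$ contains a vertex $z\in M$, then $Q_z$ misses $S$ and has an end outside $L\cup M$, so $Q_z$ lies entirely in $R$. In particular, the other two vertices of $A$ are then in $R$.

Let $\pi\colon V_G\to V_{G_1}$ send $M$ to $m$ and fix all other vertices. By the above, $\pi(A)$ is an independent triple of $G_1$. As $m$ is adjacent to all of $S\cup L$, the map $\pi$ sends connected sets to connected sets.

If $z\in R$, then $m$ is not adjacent to $z$. If $z\in S$, then $Q_z$ misses $M$. If $z\in M$, then $Q_z$ lies in $R$. In each of these cases $\pi(Q_z)$ misses $N_{G_1}[\pi(z)]$.

It remains to consider $z\in L$. Then both ends of $Q_z$ are in $R\cup S$. If $Q_z$ misses $S$, it lies in $R$ and is a path of $G_1-N_{G_1}[z]$. Otherwise its vertices before the first and after the last vertex of $S$ lie in $R$. These two vertices of $S$ both have neighbours in the connected set $R_0$ from (J2), which is anticomplete to $z$. So the ends of $Q_z$ are again linked in $G_1-N_{G_1}[z]$.

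Thus $\pi(A)$ is an asteroidal triple of $G_1$, a contradiction.\qed
\end{proof}

\subsection{Phase 3: Decomposition}

Throughout this phase, $G$ is a graph with a linear side system that has at least one tied triple. By Lemma~\ref{l-linear}, $G$ is AT-free.

For a tie $(u,v,r)$, let $R$ be the set given by Lemma~\ref{l-tie}. We call $N(R)$ the {\it separator} of the tie. The {\it zone} of the tie is the union of the components of $G-N(R)$ that contain $u$ or $v$. The set $R$ is a further component of $G-N(R)$. Let $\zeta$ be the smallest size of a zone.

\begin{lemma}\label{l-zone}
There are a set $S\subseteq V_G$, a component $R_0$ of $G-S$ with $N(R_0)=S$, and a union $Z$ of other components of $G-S$ with the following properties. Here $M$ is the set of vertices of $Z$ that are adjacent to all of $S$, and $L=Z\setminus M$.
\begin{itemize}
\item[a)] Some tied triple has two vertices in $M$ and one in $R_0$.
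\item[b)] For some $u\in M$, the set $L\cup\{u\}$ lies in one component of $G-S$.
\item[c)] $|L|<\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tie $(u,v,r)$ whose zone has size $\zeta$, and let $S$ be its separator. Let $Z_u,Z_v,Z_r$ be the components of $G-S$ that contain $u,v,r$. Each of them has neighbourhood $S$. Call a vertex outside $S$ {\it deficient} if it has a non-neighbour in $S$. By Lemma~\ref{l-tie}, neither $u$ nor $v$ is deficient.

If $Z_u=Z_v$, we take $R_0=Z_r$ and $Z=Z_u$.

Otherwise the three components are distinct. If $x$ is a deficient vertex in one of them, then a non-neighbour of $x$ in $S$ links the other two outside $N[x]$. As $G$ is AT-free, one of the three components therefore has no deficient vertex. By the symmetry between $u$ and $v$ we may assume that it is $Z_v$ or $Z_r$. In the first case we take $R_0=Z_r$ and $Z=Z_u\cup Z_v$. In the second case we take $R_0=Z_v$ and $Z=Z_u\cup Z_r$.

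In all cases $\{u,v,r\}$ satisfies a). Moreover, $L\subseteq Z_u\setminus\{u\}$, which gives b) and~c).\qed
\end{proof}

We fix $S,R_0,Z,M,L,u$ as in Lemma~\ref{l-zone}, and a vertex $r\in R_0$. For $y\in L$, let $C(y)$ be the component of $G-N[y]$ that contains $R_0$, and let $U(y)\supseteq C(y)$ be the side of $y$ that contains $R_0$. Every vertex of $S$ has a neighbour in $R_0$, the set $S\setminus N(y)$ is non-empty, and $S$ is complete to $M$. Hence
\begin{equation}\label{e-up}
(S\cup M)\setminus N(y)\subseteq C(y)\qquad\mbox{and}\qquad S\cup M\subseteq N[C(y)].
\end{equation}
For $x,y\in L$ we write $x<y$ if $y$ separates $x$ from $r$, that is, if $x\in\oN(y)\setminus U(y)$.

\begin{lemma}\label{l-order}
The set $L$ with the relation $<$ is a tail of $G$.
\end{lemma}

\begin{proof}
Related vertices are distinct and non-adjacent. Conversely, let $x,y\in L$ be distinct and non-adjacent. By Lemma~\ref{l-zone}~b), they lie in a connected set that is anticomplete to $r$. So $r$ is not a middle of $\{x,y,r\}$. As the side system is linear, $x<y$ or $y<x$.

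If $x<y$, then $x$ has no neighbour in $U(y)$. All neighbours of $x$ outside $L$ lie in $S\cup M$, so (T2) follows from (\ref{e-up}). It also follows that $C(y)\subseteq C(x)$.

We claim that $<$ has no cycle of length~2 or~3. All vertices $y$ on such a cycle would have the same component $C(y)$, which we denote by $C$. Observe that no tie of the form $(x,y,w)$, with $x$ and $y$ on the cycle, has a separator that contains $N(C)$. Indeed, as $x,y\notin C$, its zone would be disjoint from $N[C]$, and hence from $S\cup M$ by (\ref{e-up}). The zone would then be contained in $L$, contrary to Lemma~\ref{l-zone}~c).

If $x<y$ and $y<x$, then $(x,y,r)$ is a tie with separator $N(C)$. So there is no cycle of length~2, and $x<y$ implies $y\in U(x)$.

Suppose that $x<y<z<x$. Then $y\in U(x)$ and $z\notin U(x)$, while $z\in U(y)$ and $x\notin U(y)$. Hence $(x,y,z)$ is a tie. Every vertex of $N(C)$ is adjacent to both $x$ and $z$. It is therefore a neighbour of the component of $G-N[x]$ that contains $z$. So the separator of this tie contains $N(C)$, which is impossible. This proves the claim.

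Finally, let $x<y<z$. Then $z\in U(y)$ and $x\notin U(y)$, so $x$ and $z$ are distinct and non-adjacent. They are thus related, and the claim gives $x<z$. Hence $<$ is a strict partial order that satisfies (T1).\qed
\end{proof}

\begin{lemma}\label{l-decompose}
The graph $G$ is a tail join of two graphs $G_1$ and $G_2$, each with at most $|V_G|$ vertices. These graphs have linear side systems that together have fewer tied triples than the side system of $G$.
\end{lemma}

\begin{proof}
We obtain $G_1$ from $G$ by deleting $M\setminus\{u\}$ and making $u$ adjacent to every vertex of $L$, and we put $m=u$. We obtain $G_2$ from $G[Z]$ by adding a new vertex $s$ with neighbourhood $M$. As $R_0\neq\emptyset$, both graphs have at most $|V_G|$ vertices.

By Lemma~\ref{l-order}, $L$ is a tail of both graphs. We have $N_{G_1}(m)=S\cup L$ and $N_{G_1}[L]\subseteq N_{G_1}[m]$, and $R_0$ is a component of $G_1-N_{G_1}[m]$ with neighbourhood $S$. So (J1)--(J3) hold, and the tail join of $G_1$ and $G_2$ is $G$.

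\medskip
\noindent
{\bf The side system of $G_1$.}
For each vertex $w$ of $G_1$, we intersect its sides in $G$ with $\oN_{G_1}(w)$. We must check that no new edge $uy$, where $y\in L$, joins two sides of $w$. If $u\in\oN_{G_1}(w)$, then $w\notin S\cup Z$. The component in Lemma~\ref{l-zone}~b) is then anticomplete to $w$, so $u$ and $y$ lie in the same side of $w$.

Every independent triple of $G_1$ is an independent triple of $G$ with the same middles. Hence the system is linear. Note that an independent triple of $G_1$ either misses $M$ or has two vertices outside $Z$.

\medskip
\noindent
{\bf The side system of $G_2$.}
For $w\in M$, we intersect the sides of $w$ with $Z$. For $y\in L$ we take the sides $D(y)$ and $\oN_{G_2}(y)\setminus D(y)$, as permitted by Lemma~\ref{l-tail}. The vertex $s$ gets the single side $L$. Let $A$ be an independent triple of $G_2$.

If $A$ misses $M$, then it has at least two vertices in $L$. By Lemma~\ref{l-tail}, and because $s$ separates nothing, $A$ has exactly one middle.

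If $A$ meets $M$, then $A\subseteq Z$. We claim that $A$ has the same middles in $G_2$ as in $G$. This is clear for the vertices of $A\cap M$. Let $y\in A\cap L$, and write $A=\{x,y,w\}$ with $w\in M$. By (\ref{e-up}) we have $w\in U(y)$, and the non-neighbours of $y$ in $Z\setminus U(y)$ are exactly the vertices of $D(y)$. So in both graphs $y$ is a middle of $A$ if and only if $x\in D(y)$. This proves the claim, and the system is linear.

\medskip
\noindent
{\bf Counting.}
The tied triples of $G_2$ are tied triples of $G$ that lie in $Z$ and meet $M$. The tied triples of $G_1$ are tied triples of $G$ that miss $M$ or have two vertices outside $Z$. No triple is of both kinds, and the triple of Lemma~\ref{l-zone}~a) is of neither kind.\qed
\end{proof}

We now combine the three phases.

\begin{theorem}\label{t-main}
A graph is AT-free if and only if it can be obtained from slice graphs by a sequence of tail joins. For an AT-free graph on $n$ vertices, at most $\binom{n}{3}$ tail joins are needed, and all graphs involved have at most $n$ vertices. The joins, and a geometric model of each slice graph, can be found in polynomial time.
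\end{theorem}

\begin{proof}
Slice graphs are AT-free by Lemmas~\ref{l-slice}, \ref{l-exact} and~\ref{l-linear}. By Lemma~\ref{l-compose}, so is every graph obtained from them by tail joins.

Conversely, an AT-free graph has a linear side system by Lemma~\ref{l-linear}. We show by induction on $t$ that a graph with a linear side system with $t$ tied triples is obtained from slice graphs by at most $t$ tail joins. If $t=0$, the system is exact, and the graph is a slice graph by Lemmas~\ref{l-exact} and~\ref{l-slice}. Otherwise Lemma~\ref{l-decompose} gives two pieces with $t_1$ and $t_2$ tied triples, where $t_1+t_2+1\leq t$, and we apply induction to both. Clearly $t\leq\binom{n}{3}$.

For each join we list all ties, compute their zones, and carry out the constructions in Lemmas~\ref{l-zone} and~\ref{l-decompose}. This takes polynomial time. The proofs of Lemmas~\ref{l-exact} and~\ref{l-slice} turn an exact side system into a polytope, given by $O(n^2)$ inequalities, together with its coordinate hyperplanes.\qed
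\end{proof}

\section{The Extent of the Basic Class}\label{s-limits}

Cocomparability graphs are slice graphs by Lemma~\ref{l-biclique}. So are complements of triangle-free graphs, since all their side systems are exact. The next result shows that a slice graph that is not of the first kind contains a small obstruction of the second kind. An {\it odd antihole} is the complement of an odd cycle of length at least~5.

\begin{corollary}\label{c-antihole}
A slice graph is a cocomparability graph if and only if it has no induced odd antihole.
\end{corollary}

\begin{proof}
An odd cycle of length at least~5 has no transitive orientation, so cocomparability graphs have no induced odd antihole.

Let $P$ be a pocset model of a graph $G$ that is not a cocomparability graph. By Lemma~\ref{l-biclique}, the graph $T_P$ from its proof is not bipartite. Sending each element of $P$ to a minimal element below or equal to it preserves adjacency in $T_P$. Hence the minimal elements induce a non-bipartite subgraph of $T_P$. It contains an induced odd cycle, which has length at least~5.

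If $h$ and $h^*$ are both minimal, then $h^*$ is the only neighbour of $h$ in $T_P$. So the elements of the cycle belong to distinct vertices of $G$. For minimal $h$ and $k$, only the last relation in (\ref{e-four}) is possible. Hence two of these vertices are non-adjacent in $G$ exactly when their elements are adjacent in $T_P$, and they induce an odd antihole.\qed
\end{proof}

We now show that Theorem~\ref{t-main} needs non-empty tails.

\begin{theorem}\label{t-needed}
There is an AT-free graph on seven vertices that cannot be obtained from slice graphs by substitutions.
\end{theorem}

\begin{proof}
Let $G$ consist of an induced cycle $c_1c_2c_3c_4c_5$, a vertex $b$ adjacent to $c_2,\ldots,c_5$, and a vertex $r$ adjacent only to $b$. The graph $G-r$ has no independent triple. The graph $G$ is the tail join of the path $c_1mbr$ and a copy of $G-r$ in which $b$ is renamed $s$, with $L=\{c_1\}$. So $G$ is AT-free.

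Let $X$ be a module of $G$ with $|X|\geq 2$. As a 5-cycle is prime, $X$ contains either all of the cycle or at most one of its vertices. In the first case $X$ must contain $b$, and then also $r$. In the second case, $X$ cannot contain both $b$ and $r$, since it would then contain $c_2,\ldots,c_5$. So $X$ is $\{c_i,b\}$ or $\{c_i,r\}$. The former is distinguished by $r$ and the latter by a neighbour of $c_i$ on the cycle. Hence $G$ is prime, and by $(\ast)$ it suffices to show that $G$ has no pocset model.

Assume that it has one. The cycle lies in one side of $r$, so there are elements $g\in r$ and $h_i\in c_i$ with $h_i<g$ for all $i$. The relation $h_i<h_j^*$ would make $h_i,h_j,g^*$ a facing triple. The relation $h_i^*<h_j$ would give $g^*<h_i^*<h_j<g$. By (\ref{e-four}), distinct vertices $c_i$ and $c_j$ are therefore non-adjacent exactly when $h_i$ and $h_j$ are comparable. But the 5-cycle is not a cocomparability graph.\qed
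\end{proof}

\section{Colouring}\label{s-col}

For a pocset $P$, let $F_P$ be the graph on $P$ in which $g$ and $h$ are adjacent if $g<h^*$. The second half of the next proof is Fulkerson's matching argument for Dilworth's theorem~\cite{Fu56}, applied to an order with an involution. We claim no novelty for that step.

\begin{lemma}\label{l-matching}
Let $P$ be a pocset model of an $n$-vertex graph $G$. Then $\chi(G)=n-\nu$, where $\nu$ is the size of a maximum matching of $F_P$.
\end{lemma}

\begin{proof}
We first show that from each vertex of an independent set $I$ we can choose one element so that the chosen elements form a chain. Let $h_1<\cdots<h_p$ be a longest chain of elements of vertices of $I$, and assume that it misses $v\in I$. If $v\in\sigma(h_1)$ or $v\in\sigma(h_p^*)$, then the chain extends at one end. Otherwise $v\in\sigma(h_i^*)\cap\sigma(h_{i+1})$ for some $i$. Then $v$ has elements $g,g'$ with $h_i<g$ and $g'<h_{i+1}$. If $g'=g$, we can insert $g$ into the chain. If $g'=g^*$, then $h_i,g^*,h_{i+1}^*$ is a facing triple. Each case gives a contradiction.

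A chain $h_1<\cdots<h_p$ gives the $p-1$ disjoint edges $h_ih_{i+1}^*$ of $F_P$. Hence a partition of $V_G$ into $c$ non-empty independent sets gives a matching of size $n-c$.

Conversely, take a matching of $F_P$ of size $\nu$ and add the $n$ edges $hh^*$. Each component of the resulting graph is an alternating path or cycle that can be written as $h_1^*,h_1,h_2^*,h_2,\ldots$, and then $h_1<h_2<\cdots$. So there are no cycles, and there are $2n-(n+\nu)=n-\nu$ paths. Each path yields an independent set of $G$, and these sets cover $V_G$.\qed
\end{proof}

To apply Lemma~\ref{l-matching} we need to find a model. Our method resembles Ghouila-Houri's treatment of transitive orientations~\cite{GH62}: we impose only parity constraints, and then exclude the one unwanted configuration.

\begin{lemma}\label{l-prime}
Given a prime graph, one can in polynomial time find a pocset model or decide that there is none.
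\end{lemma}

\begin{proof}
Take a variable $\varepsilon(v,x)$ over $\mathrm{GF}(2)$ for every $v\in V_G$ and $x\in\oN(v)$. We require that $\varepsilon(v,x)=\varepsilon(v,y)$ for all adjacent $x,y\in\oN(v)$, and that the six variables of each independent triple sum to~1. A solution describes a side system with at most two sides per vertex in which every independent triple has one or three middles. By Lemma~\ref{l-exact}, a solution exists if $G$ has a pocset model. It remains to show that, for prime $G$, every solution is exact. Gaussian elimination and the proof of Lemma~\ref{l-exact} then give the algorithm.

Assume that $\{x,y,z\}$ has three middles. By Lemma~\ref{l-tie}, the graphs $G-N[y]$ and $G-N[z]$ have a common component $X$ that contains $x$. Likewise, $G-N[x]$ and $G-N[z]$ have a common component $Y$ that contains $y$. As $z$ separates $x$ from $y$, the sets $X$ and $Y$ are anticomplete. Since $N(X)\subseteq N(y)$ and $N(Y)\subseteq N(x)$, we get $N(X)=N(Y)$.

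Let $x'\in X$. Both $y$ and $z$ are middles of $\{x',y,z\}$, so by parity $x'$ is a middle too. Hence $x'$ is adjacent to every common neighbour of $y$ and $z$, and in particular to all of $N(X)$. In the same way $Y$ is complete to $N(Y)$. Thus $X\cup Y$ is a module that contains $x$ and $y$ but not $z$, contrary to the primality of~$G$.\qed
\end{proof}

\begin{theorem}\label{t-col}
The graphs obtained from slice graphs by substitutions can be recognised in polynomial time, and {\sc Colouring} can be solved in polynomial time on them.
\end{theorem}

\begin{proof}
We use modular decomposition~\cite{Ga67,MS99}. For a graph with at least two vertices, one can find in polynomial time a partition into modules $X_1,\ldots,X_p$, where $p\geq 2$, such that the graph $Q$ induced by one vertex from each $X_i$ is complete, edgeless or prime. We apply this recursively to the graphs $G[X_i]$. Complete and edgeless graphs are slice graphs. So by $(\ast)$, $G$ belongs to the class if and only if all prime graphs $Q$ that occur are slice graphs. We test this with Lemma~\ref{l-prime}, which also supplies their pocset models.

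For {\sc Colouring}, we compute the numbers $\chi(G[X_i])$ recursively. Replacing a module $X$ by a clique of size $\chi(G[X])$ does not change the chromatic number. Hence $\chi(G)=\chi(Q')$, where $Q'$ arises from $Q$ by substituting a clique of size $\chi(G[X_i])$ for its $i$th vertex. The graph $Q'$ has at most $|V_G|$ vertices. We get a pocset model of $Q'$ from one of $Q$ by replacing each pair $\{h,h^*\}$ by the right number of mutually incomparable copies, which creates no facing triple. Lemma~\ref{l-matching} and Edmonds' matching algorithm~\cite{Ed65} now give $\chi(Q')$.\qed
\end{proof}

\section{Concluding Remarks}\label{s-con}

We have shown that the AT-free graphs form the smallest class that contains the slice graphs and is closed under tail joins. The basic graphs can be described equivalently by hyperplanes in a convex body, by bicliques in a triangle-free graph, or by pocsets without facing triples. We end with three questions that we have not answered.

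\subsection{Open Problem 1}

Our model of an $n$-vertex slice graph lives in $\mathbb{R}^n$, whereas permutation graphs need only two dimensions. What is the smallest dimension that suffices for all $n$-vertex slice graphs?

\subsection{Open Problem 2}

The bound $\binom{n}{3}$ in Theorem~\ref{t-main} credits each join with only one tied triple. Do $O(n)$ tail joins always suffice? A small decomposition that can be computed quickly might lead to faster versions of the algorithms in~\cite{GPV}. The present paper does not improve their running times.

\subsection{Open Problem 3}

The AT-free graphs are the graphs of asteroidal number at most~2. Is there a comparable structure theorem for asteroidal number at most~$a$? A natural candidate for the basic class uses complete multipartite subgraphs of $K_{a+1}$-free graphs in place of bicliques of triangle-free graphs. However, Lemmas~\ref{l-zone} and~\ref{l-order} both rely on $a=2$, so a more general operation seems to be needed.

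\begin{thebibliography}{99}

\bibitem{Be18}
J. Beisegel, Characterising AT-free graphs with BFS, Proc. WG 2018, arXiv:1807.05065.

\bibitem{BKKM99}
H. Broersma, T. Kloks, D. Kratsch and H. M\"uller, Independent sets in asteroidal triple-free graphs, SIAM J. Discrete Math. 12 (1999) 276--287.

\bibitem{CKW}
J.-M. Chang, T. Kloks and H.-L. Wang, Gray codes for AT-free orders, arXiv:1706.06336.

\bibitem{COS97}
D.G. Corneil, S. Olariu and L. Stewart, Asteroidal triple-free graphs, SIAM J. Discrete Math. 10 (1997) 399--430.

\bibitem{CS15}
D.G. Corneil and J. Stacho, Vertex ordering characterizations of graphs of bounded asteroidal number, J. Graph Theory 78 (2015) 61--79.

\bibitem{Cu82}
W.H. Cunningham, Decomposition of directed graphs, SIAM J. Algebraic Discrete Methods 3 (1982) 214--228.

\bibitem{Ed65}
J. Edmonds, Paths, trees, and flowers, Canad. J. Math. 17 (1965) 449--467.

\bibitem{Fu56}
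D.R. Fulkerson, Note on Dilworth's decomposition theorem for partially ordered sets, Proc. Amer. Math. Soc. 7 (1956) 701--702.

\bibitem{Ga67}
T. Gallai, Transitiv orientierbare Graphen, Acta Math. Acad. Sci. Hungar. 18 (1967) 25--66.

\bibitem{GH62}
A. Ghouila-Houri, Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le graphe d'une relation d'ordre, C. R. Acad. Sci. Paris 254 (1962) 1370--1371.

\bibitem{GPV}
P.A. Golovach, D. Paulusma and E.J. van Leeuwen, Induced disjoint paths in AT-free graphs, arXiv:2012.09814.

\bibitem{GRU83}
M.C. Golumbic, D. Rotem and J. Urrutia, Comparability graphs and intersection graphs, Discrete Math. 43 (1983) 37--46.

\bibitem{Ha20}
M. Hagen, Large facing tuples and a strengthened sector lemma, arXiv:2005.09536.

\bibitem{Ko99}
E. K\"ohler, Graphs without asteroidal triples, PhD thesis, TU Berlin, 1999.

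\bibitem{KM12}
D. Kratsch and H. M\"uller, Colouring AT-free graphs, Proc. ESA 2012, LNCS 7501, 707--718.

\bibitem{LB62}
C.G. Lekkerkerker and J.Ch. Boland, Representation of a finite graph by a set of intervals on the real line, Fund. Math. 51 (1962) 45--64.

\bibitem{MS99}
R.M. McConnell and J.P. Spinrad, Modular decomposition and transitive orientation, Discrete Math. 201 (1999) 189--241.

\bibitem{Mo96}
R.H. M\"ohring, Triangulating graphs without asteroidal triples, Discrete Appl. Math. 64 (1996) 281--287.

\bibitem{PS97}
A. Parra and P. Scheffler, Characterizations and algorithmic applications of chordal graph embeddings, Discrete Appl. Math. 79 (1997) 171--188.

\bibitem{Ro98}
M.A. Roller, Poc sets, median algebras and group actions, Habilitation thesis, Universit\"at Regensburg, 1998.

\bibitem{Sa95}
M. Sageev, Ends of group pairs and non-positively curved cube complexes, Proc. London Math. Soc. 71 (1995) 585--617.

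\bibitem{St12}
J. Stacho, 3-colouring AT-free graphs in polynomial time, Algorithmica 64 (2012) 384--399.

\bibitem{St86}
R.P. Stanley, Two poset polytopes, Discrete Comput. Geom. 1 (1986) 9--23.

\end{thebibliography}

\end{document}
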